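\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[LDP for multi-scale SPDEs in all regimes]{Large Deviation Principle for Multi-Scale Fully Local Monotone Stochastic Systems in All Three Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
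Hong, Liu and Yang proved a large deviation principle for slow-fast SPDEs with fully local monotone coefficients when the fast time scale $\delta$ is negligible compared with the noise intensity $\eps$. They left open the regimes $\delta/\eps\to\gamma\in(0,\infty]$. We prove the principle in all three regimes, and we allow the slow noise to be degenerate and to depend on the fast variable. In the two new regimes we impose a structural condition on the fast noise, which holds for every additive noise and for a class of possibly degenerate multiplicative noises. A counterexample shows that this condition cannot be omitted.

\medskip\noindent\textbf{Keywords}: SPDE, multi-scale, large deviation principle, effective Hamiltonian, degenerate noise
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a slow variable is coupled to a rapidly mixing one, its typical motion is described by an averaged equation. It can leave that motion for two reasons: its own noise may be atypical, or the fast variable may fail to sample its equilibrium. We study the competition between these mechanisms for the system
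\begin{equation}\label{sys}
\left\{\begin{aligned}
dX_t&=[A_1(X_t)+f(X_t,Y_t)]dt+\sqrt\eps B_1(X_t,Y_t)dW^1_t,&X_0&=x_0\in H_1,\\
dY_t&=\delta^{-1}A_2(X_t,Y_t)dt+\delta^{-1/2}B_2(X_t,Y_t)dW^2_t,&Y_0&=y_0\in H_2,
\end{aligned}\right.
\end{equation}
where $W^1,W^2$ are independent cylindrical Wiener processes. The two mechanisms have probabilities of order $e^{-c/\eps}$ and $e^{-c/\delta}$. Accordingly, the large deviation principle (LDP) for $X$ splits into three cases:
\[
\lim\delta/\eps=0\ \ \text{(Regime 1)},\qquad \gamma\in(0,\infty)\ \ \text{(Regime 2)},\qquad \infty\ \ \text{(Regime 3)}.
\]

In finite dimensions the subject goes back to Freidlin and Wentzell \cite[Chapter 7]{FW}. For non-degenerate fast diffusions, Regime 2 was treated by Veretennikov \cite{Ve} and Puhalskii \cite{Pu}. For periodic coefficients, all three regimes were treated in \cite{DS,Sp,BCG}. Budhiraja, Dupuis and Ganguly \cite{BDG} allowed a degenerate slow noise when the fast process has finitely many states.

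In infinite dimensions, Wang, Roberts and Duan \cite{WRD} considered a reaction-diffusion system with $\eps=0$ and additive fast noise; see Example \ref{exlin}. Hu, Salins and Spiliopoulos \cite{HSS} proved the LDP for reaction-diffusion systems in Regime 1. There the slow noise may depend on $Y$ only if it is a non-degenerate white noise in one space dimension. Regime 1 was also studied in \cite{SWXY,HLL}. The closest work is that of Hong, Liu and Yang \cite{HLY}, who proved the LDP for \eqref{sys} in Regime 1 when $A_1$ is fully local monotone and $B_1$ does not depend on $Y$. They list Regimes 2 and 3 as open, because there a control of finite cost changes the long-time behaviour of the fast equation. The same obstacle is recorded in \cite{XXYP,HLY2}.

Our results are as follows.
\begin{enumerate}
\item In Regime 1, the theorem of \cite{HLY} extends to $B_1=B_1(X,Y)$ without any non-degeneracy.
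\item The LDP holds in Regime 2 with speed $1/\eps$, and in Regime 3 with speed $1/\delta$, provided $B_2(x,y)=\Lambda(x)\Sigma(x,y)$ with $\Sigma$ uniformly elliptic. The factor $\Lambda$ may be arbitrarily degenerate.
\item In Regime 3 there is also an LDP with speed $1/\eps$, provided $B_2$ has dense range and $f$ is bounded in $y$.
\item Under the hypotheses of \cite{HLY} alone, both assertions of (2) are false.
\end{enumerate}

The proof uses no cell equation and no invariant measure of a controlled process. Its main step, Lemma \ref{transfer}, replaces a control of the fast equation by an additive forcing with asymptotically the same effect and no greater cost. Additive forcing preserves dissipativity, so it can be transferred from one slow trajectory to another. The controls for the lower bound are then found by a separation argument, which needs no regularity of the local rate function. We borrow the time discretization of Khasminskii \cite{Kh}, the variational formula of Budhiraja and Dupuis \cite{BD}, F\"ollmer's entropy drift \cite{Fo,Le}, and the subsequence splitting idea of Kadec and Pe\l czy\'nski \cite{KP}.

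Section 2 contains the hypotheses and the results. Section 3 gives estimates for controlled equations, Section 4 proves the theorems, and Section 5 gives examples. The parameterized equation and the skeleton equation are treated in Section 6.

We write $|\cdot|$ for Hilbert norms, $\|\cdot\|$ for the Hilbert--Schmidt norm, $\|\cdot\|_\infty$ for the supremum over $[0,T]$, and $\la\cdot,\cdot\ra$ for inner products and dualities. An integral without limits means $\int_0^T\cdots dt$. ``In measure'' refers to the product of the underlying probability with $dt/T$. Constants $C$ and continuous local martingales $M$ may change from line to line.

\section{Large deviation principle}

\subsection{Weak convergence and entropy}

\begin{definition}
Random elements $X$ of a Polish space satisfy the LDP with speed $1/\theta$ and rate function $I$ if, for all open $O$ and closed $F$,
\[
\liminf\theta\log\PP(X\in O)\ge-\inf_OI,\qquad \limsup\theta\log\PP(X\in F)\le-\inf_FI .
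\]
The rate function is \emph{good} if its level sets are compact.
\end{definition}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, with respect to some filtration. Let $\mathcal A$ be the set of predictable $U$-valued processes $h$ for which $\int|h|^2$ is bounded by a constant.

\begin{lemma}\label{entropy}
{\rm(a)} For every bounded Borel functional $F$,
\[
\log\E e^{F(W)}=\sup_{h\in\mathcal A}\E\Big[F\Big(W+\int_0^\cdot h_sds\Big)-\frac12\int|h|^2\Big].
\]
In particular, controls adapted to the filtration of $W$ suffice.

{\rm(b)} If $\PP(A)>0$ and $\Q=\PP(\cdot\,|A)$, there is a predictable $h$ such that $W-\int_0^\cdot h_sds$ is a $\Q$-Wiener process and $\frac12\E^\Q\int|h|^2\le-\log\PP(A)$.

{\rm(c)} Let $h\in\mathcal A$ and let $\Q$ be the Girsanov measure making $W-\int_0^\cdot h_sds$ a Wiener process. Then $\Q(A)\log\PP(A)\ge-\frac12\E^\Q\int|h|^2-\log2$ for every event $A$.
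\end{lemma}

\begin{proof}
Part (a) is \cite[Theorem 8.3]{BD}. For (b) we follow \cite{Le}. If $k$ is bounded, simple and predictable, Jensen's inequality applied to its exponential martingale gives
\[
\E^\Q\int_0^T\la k,dW\ra\le-\log\PP(A)+\frac12\E^\Q\int|k|^2 .
\]
By scaling and the Riesz theorem, the left side equals $\E^\Q\int\la k,h\ra$ for a predictable $h$ with the stated bound. L\'evy's characterization finishes the proof. In (c), $\frac12\E^\Q\int|h|^2$ is the relative entropy of $\Q$ with respect to $\PP$. It dominates the relative entropy on $\{A,A^c\}$, which is at least $-\Q(A)\log\PP(A)-\log2$.
\end{proof}

\subsection{Hypotheses and main results}

For $i=1,2$, let $V_i\subset H_i\subset V_i^*$ be a Gelfand triple of separable spaces, with $V_i$ reflexive and compactly embedded in $H_i$. The process $W^i$ lives on a separable Hilbert space $U_i$, and $W=(W^1,W^2)$. The maps
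\begin{gather*}
A_1:V_1\to V_1^*,\qquad A_2:H_1\times V_2\to V_2^*,\\
f:H_1\times H_2\to H_1,\qquad B_i:H_1\times H_2\to L_2(U_i,H_i)
\end{gather*}
are measurable. Below, $\alpha_i>1$, $\beta_i\ge0$ and $\eta_i,\kappa>0$ are constants.

\begin{hypothesis}[Slow component]\label{hs}\
\begin{enumerate}
\item[(A1)] $A_1$ is hemicontinuous.
\item[(A2)] $\la A_1(x)-A_1(x'),x-x'\ra\le(C+\rho(x)+\eta(x'))|x-x'|^2$, where $\rho,\eta\ge0$ are measurable and $\rho(x)+\eta(x)\le C(1+\|x\|_{V_1}^{\alpha_1})(1+|x|^{\beta_1})$.
\item[(A3)] $2\la A_1(x),x\ra\le-\eta_1\|x\|_{V_1}^{\alpha_1}+C(1+|x|^2)$.
\item[(A4)] $\|A_1(x)\|_{V_1^*}^{\alpha_1/(\alpha_1-1)}\le C(1+\|x\|_{V_1}^{\alpha_1})(1+|x|^{\beta_1})$.
\item[(A5)] $f$ and $B_1$ are Lipschitz, and $\sup_y\|B_1(x,y)\|\le C(1+|x|)$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}[Fast component]\label{hf}\
\begin{enumerate}
\item[(H1)] $A_2$ is hemicontinuous on $H_1\times V_2$.
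\item[(H2)] $B_2$ is Lipschitz, and
\begin{multline*}
2\la A_2(x,y)-A_2(x',y'),y-y'\ra+\|B_2(x,y)-B_2(x',y')\|^2\\ \le-\kappa|y-y'|^2+C|x-x'|^2 .
\end{multline*}
\item[(H3)] $2\la A_2(x,y),y\ra\le-\eta_2\|y\|_{V_2}^{\alpha_2}+C(1+|x|^2+|y|^2)$.
\item[(H4)] $\|A_2(x,y)\|_{V_2^*}^{\alpha_2/(\alpha_2-1)}\le C(1+\|y\|_{V_2}^{\alpha_2})(1+|y|^{\beta_2})+C|x|^2$, and $\sup_y\|B_2(x,y)\|\le C(1+|x|)$.
\end{enumerate}
\end{hypothesis}

These are the hypotheses of \cite{HLY}, with (H2) in the form used in the proof of Lemma 4.3 there, except that $B_1$ may now depend on $y$.

A solution of \eqref{sys} is a continuous adapted $H_1\times H_2$-valued process, on some stochastic basis, with paths in $L^{\alpha_1}(0,T;V_1)\times L^{\alpha_2}(0,T;V_2)$, which satisfies the equations in $V_1^*\times V_2^*$. Our results apply to every solution. For existence, see \cite[Lemma 2.1]{HLY} when $B_1=B_1(x)$, and \cite[Section 2]{RSZ} for general $B_1$ when $\alpha_1=\alpha_2$. We use It\^o's formula for the squared norm in the form of \cite{GS}, which permits an additional $H_i$-valued drift.

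Let $\eps\ge0$ and $\delta,\theta>0$ tend to zero in such a way that
\begin{equation}\label{ab}
\eps/\theta\to a\in[0,\infty),\qquad \delta/\theta\to b\in[0,\infty].
\end{equation}
For $\theta=\eps$, Regimes 1, 2, 3 correspond to $(a,b)=(1,0),(1,\gamma),(1,\infty)$. For $\theta=\delta$, Regime 3 corresponds to $(a,b)=(0,1)$.

\begin{hypothesis}[Fast noise]\label{hn}
If $b=0$, nothing more is assumed.
\begin{enumerate}
\item[(H5)] If $0<b<\infty$, there are a separable Hilbert space $K$, a Lipschitz map $\Lambda:H_1\to L(K,H_2)$, and $\Sigma:H_1\times H_2\to L(U_2,K)$ with $\Sigma,\Sigma^*$ strongly continuous, such that
\[
B_2(x,y)=\Lambda(x)\Sigma(x,y),\qquad C^{-1}\mathrm{Id}\le\Sigma\Sigma^*\le C\,\mathrm{Id}.
\]
\item[(H6)] If $b=\infty$, every $B_2(x,y)$ has dense range, and $\sup_y|f(x,y)|\le C(1+|x|)$.
\end{enumerate}
\end{hypothesis}

Let $Y^{x,y}$ solve the parameterized equation
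\begin{equation}\label{frozen}
dY_s=A_2(x,Y_s)ds+B_2(x,Y_s)dW^2_s,\qquad Y_0=y .
\end{equation}
For $x,p\in H_1$ put $\Phi_{x,p}(y)=\la p,f(x,y)\ra+\frac a2|B_1(x,y)^*p|^2$. For $b<\infty$ put
\[
\cH_S(x,y,p)=\frac1{bS}\log\E\exp\Big(b\int_0^S\Phi_{x,p}(Y^{x,y}_s)ds\Big),
\]
which for $b=0$ is read as $S^{-1}\E\int_0^S\Phi_{x,p}(Y_s^{x,y})ds$. The effective Hamiltonian is
\begin{equation}\label{ham}
\cH(x,p)=\begin{cases}\lim_{S\to\infty}\cH_S(x,y,p),&b<\infty,\\ \sup_{y\in H_2}\Phi_{x,p}(y),&b=\infty.\end{cases}
\end{equation}
Lemma \ref{limit} shows that the limit exists and does not depend on $y$. Let
\[
\cL(x,\xi)=\sup_{p\in H_1}\{\la p,\xi\ra-\cH(x,p)\}\ge0.
\]
For $\xi\in L^2:=L^2(0,T;H_1)$, let $\Gamma(\xi)$ be the solution of the skeleton equation
\begin{equation}\label{skel}
\dot\ph_t=A_1(\ph_t)+\xi_t,\qquad\ph_0=x_0 .
\end{equation}
By Lemma \ref{Gamma}, $\Gamma$ is well defined and injective.

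\begin{theorem}\label{main}
Assume \eqref{ab} and Hypotheses \ref{hs}--\ref{hn}. Then $X$ satisfies the LDP on $C([0,T];H_1)$ with speed $1/\theta$ and good rate function
\begin{equation}\label{rate}
I(\ph)=\int_0^T\cL\big(\ph_t,\dot\ph_t-A_1(\ph_t)\big)dt\quad\text{if }\ph\in\Gamma(L^2),\qquad I(\ph)=\infty\quad\text{otherwise}.
\end{equation}
\end{theorem}

It is natural to hope that (H5) is superfluous. It is not.

\begin{theorem}\label{counter}
For every $\gamma\in(0,\infty]$ there is a system \eqref{sys} with $H_1=\R$, $H_2=\R^2$ and $T=2$, satisfying Hypotheses \ref{hs} and \ref{hf}, with the following properties. The coefficient $B_1$ is a positive constant, $f$ is bounded, and the fast equation does not involve $X$. If $\eps=\eps(\delta)$ and $\delta/\eps\to\gamma$ as $\delta\downarrow0$, then $X$ does not satisfy the LDP with speed $1/\delta$ for any rate function.
\end{theorem}

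\begin{remark}
If $b=0$, then $\cH(x,p)$ is the mean of $\Phi_{x,p}$ under the invariant measure $\mu^x$ of \eqref{frozen}, by exponential ergodicity \cite[Lemma 6.2]{HLY}. Suppose also that $a=1$ and $B_1=B_1(x)$, and let $\bar f(x)$ be the $\mu^x$-mean of $f(x,\cdot)$. Then $\cL(x,\xi)=\inf\{\frac12|u|^2:\xi=\bar f(x)+B_1(x)u\}$, and we recover \cite[Theorem 2.1]{HLY}. The three forms of $\cH$ (a mean, a principal eigenvalue and a supremum) are those known in finite dimensions; see \cite{BCG}.
\end{remark}

\begin{remark}
The bound on $f$ in (H6) cannot be omitted. For the scalar system $dX=Ydt+\sqrt\eps dW^1$, $dY=-\delta^{-1}Ydt+\delta^{-1/2}dW^2$, the variable $X_T$ is Gaussian with variance asymptotic to $(\eps+\delta)T$. In Regime 3 we thus have $\eps\log\PP(X_T\ge R)\to0$ for all $R$, which excludes a good rate function at speed $1/\eps$.

We do not claim that (H5) is necessary for an individual system. In particular, we do not know whether it can be replaced by density of the range of $B_2$.
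\end{remark}

\section{Stochastic controlled equations}

Except in Section \ref{sectioncounter}, the assumptions of Theorem \ref{main} are in force. It suffices to work along a sequence $(\eps_n,\delta_n,\theta_n)$. We put $a_n=\eps_n/\theta_n$ and $b_n=\delta_n/\theta_n$, and we often omit the index $n$.

Suppose that $\widetilde W=W-\theta^{-1/2}\int_0^\cdot(u_s,v_s)ds$ is a Wiener process under $\Q_n\ll\PP$. Under $\Q_n$, the system \eqref{sys} reads
\begin{equation}\label{ctrl}
\left\{\begin{aligned}
dX&=[A_1(X)+\xi^n]dt+\sqrt\eps B_1(X,Y)d\widetilde W^1,\qquad \xi^n:=f(X,Y)+\sqrt{a_n}B_1(X,Y)u,\\
dY&=\delta^{-1}[A_2(X,Y)+\sqrt{b_n}B_2(X,Y)v]dt+\delta^{-1/2}B_2(X,Y)d\widetilde W^2 .
\end{aligned}\right.
\end{equation}
Probabilities and expectations concerning \eqref{ctrl} are taken under $\Q_n$.

\subsection{Some energy estimates}

There is $\lambda>0$ such that, for every $y^*\in V_2$,
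\begin{equation}\label{diss}
2\la A_2(x,y),y-y^*\ra+\|B_2(x,y)\|^2\le-\lambda(|y|^2+\|y\|_{V_2}^{\alpha_2})+C_{y^*}(1+|x|^2).
\end{equation}
To see this, write $y-y^*=\tau y+(1-\tau)(y-y')$ with $y'=y^*/(1-\tau)$ and $\tau>0$ small. Apply (H3) to the first part and (H2), with $x'=0$, to the second. Then use (H4), and absorb $\la A_2(0,y'),y-y'\ra$ by Young's inequality.

We use the following standard form of Gronwall's lemma.

\begin{lemma}\label{gron}
For each $n$, let $G\ge0$ be a continuous semimartingale with deterministic $G_0$. Let $D,N$ be continuous adapted increasing processes starting at zero, and let $k\ge0$ be progressive. Suppose that
\[
dG+dD\le kG\,dt+dN+dM
\]
and that the variables $\int k$ are tight. If $G_0+N_T$ is tight, or tends to zero in probability, then the same is true of $\|G+D\|_\infty$.
\end{lemma}

\begin{proof}
Multiply by $\exp(-\int_0^tk_sds)$, and stop when $\int_0^tk_sds$ exceeds $L$ or $G_0+N_t$ exceeds $c$. The maximal inequality for nonnegative supermartingales gives
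\[
\PP(\|G+D\|_\infty>R)\le\PP\Big(\int k>L\Big)+\PP(G_0+N_T>c)+ce^L/R.\qedhere
\]
\end{proof}

\begin{lemma}\label{energy}
If $\sup_n\E\int(|u|^2+|v|^2)<\infty$ in \eqref{ctrl}, then the variables $\|X\|_\infty+\int(\|X\|_{V_1}^{\alpha_1}+|\xi^n|^2)$ are tight, and $\|X-\Gamma(\xi^n)\|_\infty\to0$ in probability.
\end{lemma}

\begin{proof}
For $b<\infty$, It\^o's formula, (A3), (A5), (H4) and \eqref{diss} give
\begin{align}
d|X|^2&\le\big[-\eta_1\|X\|_{V_1}^{\alpha_1}+C(1+|u|^2)(1+|X|^2)+|Y|^2\big]dt+dM,\label{Xen}\\
\delta\,d|Y|^2&\le\big[-\tfrac\lambda2|Y|^2+C(1+|v|^2)(1+|X|^2)\big]dt+dM.\notag
\end{align}
The first assertion follows from Lemma \ref{gron} with $G=1+|X|^2+4\lambda^{-1}\delta|Y|^2$ and $dD=(\eta_1\|X\|_{V_1}^{\alpha_1}+|Y|^2)dt$. For $b=\infty$, (H6) gives \eqref{Xen} without the term $|Y|^2$, and we omit $Y$ from $G$ and $D$.

The process $Z=X-\Gamma(\xi^n)$ is adapted, and by (A2)
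\[
d|Z|^2\le2\big(C+\rho(X)+\eta(\Gamma(\xi^n))\big)|Z|^2dt+C\eps(1+|X|^2)dt+dM .
\]
The time integral of the coefficient of $|Z|^2$ is tight, by the first assertion and Lemma \ref{Gamma}. Apply Lemma \ref{gron} again.
\end{proof}

\subsection{Stability of the fast equation and transfer of controls}

A \emph{fast path} with scale $\delta$, input $\chi$ and forcing $g$ is an adapted solution of
\begin{equation}\label{fast}
dY=\delta^{-1}[A_2(\chi_t,Y)+g_t]dt+\delta^{-1/2}B_2(\chi_t,Y)dW^2
\end{equation}
on each of the $J$ intervals $[t_j,t_{j+1})$ of a deterministic partition of $[0,T]$, restarted at deterministic points $Y_{t_j}=y_j$. If $\chi$ and $g$ are bounded progressive processes in $H_1$ and $H_2$, it exists and is unique \cite[Theorem 5.1.3]{LR}. It\^o's formula and \eqref{diss} give
\begin{equation}\label{fasten}
\delta\sum_j\E|Y_{t_{j+1}-}|^2+\E\int(|Y|^2+\|Y\|_{V_2}^{\alpha_2})\le C\delta\sum_j|y_j|^2+C\E\int(1+|\chi|^2+|g|^2),
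\end{equation}
with $C$ independent of $T$ and $\delta$.

\begin{definition}
A sequence of fast paths \emph{follows} $\ph\in C([0,T];H_1)$ if $\delta_nJ_n\to0$, the starting points are uniformly bounded, $\sup_n\E\int|g^n|^2<\infty$, and $\|\chi^n-\ph\|_\infty\le r_n$ for some constants $r_n\to0$.
\end{definition}

\begin{lemma}\label{stab}
Let $Y^n$ and $\bar Y^n$ follow $\ph$, with the same scales and Wiener processes. If their forcings satisfy $\E\int|g^n-\bar g^n|\to0$, then $\E\int|Y^n-\bar Y^n|\to0$.
\end{lemma}

\begin{proof}
Fix $\tau>0$, and put $z=Y-\bar Y$ and $\psi=(\tau^2+|z|^2)^{1/2}$. Between restarts, (H2), concavity of the square root and the inequality $|z|^2/\psi\ge|z|-\tau$ give
\[
\delta\,d\psi\le\big[-\tfrac\kappa2(|z|-\tau)+C\tau^{-1}|\chi-\bar\chi|^2+|g-\bar g|\big]dt+dM .
\]
Here $M$ has a bounded integrand. The jumps of $\psi$ are bounded by those of $Y$ and $\bar Y$. By \eqref{fasten} and the Cauchy--Schwarz inequality,
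\[
\delta\sum_j\E|Y_{t_j}-Y_{t_j-}|\le C\delta J+C(\delta J)^{1/2}\to0,
\]
and likewise for $\bar Y$. Hence $\limsup_n\E\int|z|\le T\tau$. Let $\tau\to0$.
\end{proof}

Under (H5), put $\Sigma^+=\Sigma^*(\Sigma\Sigma^*)^{-1}$. This map is bounded and strongly continuous, $B_2\Sigma^+=\Lambda$, and $\Sigma^+\Sigma$ is an orthogonal projection. If $b=0$, put $K=\{0\}$, $\Lambda=0$ and $\Sigma^+=0$, so that $B_2\Sigma^+=\Lambda$ still holds.

\begin{lemma}\label{transfer}
Let $b<\infty$. Let $Y^n$ follow $\ph$ with forcing $g^n=\sqrt{b_n'}B_2(\chi^n,Y^n)v^n$, where $b_n'\to b$ and $\sup_n\E\int|v^n|^2<\infty$. Along a subsequence there are bounded simple predictable $K$-valued processes $w^n$, with $\sup_n\E\int|w^n|^2<\infty$, such that:
\begin{enumerate}
\item[(a)] $\E\int|g^n-\sqrt b\Lambda(\ph)w^n|\to0$;
\item[(b)] if $\chi'^n,Y'^n$ are measurable processes with $|\chi'^n-\ph|+|Y'^n-Y^n|\to0$ in measure, then
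\[
\limsup_n\Big(\E\int|\Sigma^+(\chi'^n,Y'^n)w^n|^2-\E\int|v^n|^2\Big)\le0 .
\]
\end{enumerate}
Assertion {\rm(b)} holds on any probability spaces carrying copies of $(Y^n,v^n,w^n)$.
\end{lemma}

\begin{proof}
If $b=0$, take $w^n=0$. Let $b>0$. In this proof, laws and $L^2$-norms refer to $\PP\otimes dt/T$.

\textbf{Step 1}: We discard the part of $v^n$ that concentrates or escapes to high modes. Let $P_k\uparrow\mathrm{Id}$ be finite rank orthogonal projections on $U_2$, and set $T_kv=\mathbf1_{\{|v|\le k\}}P_kv$. Then
\[
|T_kv-T_jv|^2=|T_kv|^2-|T_jv|^2\qquad(j\le k).
\]
Pass to a subsequence along which $m_k=\lim_n\|T_kv^n\|_{L^2}^2$ exists for every $k$. Then $m_k\uparrow m<\infty$. Choose $k_n\to\infty$ so slowly that $\tilde v^n=T_{k_n}v^n$ satisfies $\|\tilde v^n\|_{L^2}^2\to m$. It follows that
\[
\lim_n\|\tilde v^n-T_jv^n\|_{L^2}^2=m-m_j\to0\qquad(j\to\infty).
\]
Since $T_j$ takes values in a compact set, the laws of $\tilde v^n$ are tight in the norm topology of $U_2$, and $|\tilde v^n|^2$ is uniformly integrable. The laws of $Y^n$ are tight in $H_2$, by \eqref{fasten} and the compact embedding. Put $w_0^n=\Sigma(\ph,Y^n)\tilde v^n$, and choose bounded simple predictable $w^n$ with $\|w^n-w_0^n\|_{L^2}\to0$.

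\textbf{Step 2}: Up to terms tending to zero in $L^1$, the difference in (a) is $\sqrt bB_2(\ph,Y^n)(v^n-\tilde v^n)$. Its norm is at most
\[
C|v^n|^2/k_n+C\|B_2(\ph,Y^n)(\mathrm{Id}-P_{k_n})\|\,|v^n| .
\]
By Dini's theorem, $\|B_2(\cdot)(\mathrm{Id}-P_k)\|\to0$ uniformly on compact sets. By tightness and (H4), the factor $\|B_2(\ph,Y^n)(\mathrm{Id}-P_{k_n})\|$ therefore tends to zero in $L^2$. This proves (a).

The function $\ell(x,y,w)=|\Sigma^+(x,y)w|^2$ is continuous and at most $C|w|^2$. The laws of $(\ph,Y^n,w_0^n)$ are tight, and $|w_0^n|^2$ and $|w^n|^2$ are uniformly integrable. Hence $\ell(\chi'^n,Y'^n,w^n)-\ell(\ph,Y^n,w_0^n)$ tends to zero in measure, and so in $L^1$. Finally, $\ell(\ph,Y^n,w_0^n)\le|\tilde v^n|^2\le|v^n|^2$. This proves (b).
\end{proof}

\section{Proof of main results}

Divide $[0,T]$ into $J_n=\lceil\delta_n^{-1/2}\rceil$ equal \emph{blocks}. Their length in fast time is $S_n=T/(\delta_nJ_n)\to\infty$. For continuous paths $\ph$ and $p$, let $\ph^n$ and $p^n$ be the step functions given by their values at the left endpoints of the blocks.

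By Lemma \ref{limit}, $\cH$ is continuous and
\begin{equation}\label{Hbound}
|\cH(x,p)|\le C+C(1+|x|)^2|p|^2 .
\end{equation}
If $b<\infty$, Lemmas \ref{cell} and \ref{limit} and dominated convergence give
\begin{equation}\label{riemann}
\int\cH_{S_n}(\ph^n,0,p^n)\to\int\cH(\ph,p).
\end{equation}

\subsection{Compactness of the level sets}

For $\ph=\Gamma(\xi)$ we have
\begin{equation}\label{dual}
I(\ph)=\sup_{p\in C([0,T];H_1)}\int\big(\la p,\xi\ra-\cH(\ph,p)\big).
\end{equation}
Indeed, the supremum defining $\cL$ may be taken over a dense sequence beginning with $0$. Monotone convergence then gives \eqref{dual} with measurable finitely valued $p$. Each such $p$ is a bounded a.e.\ limit of continuous functions.

By \eqref{Hbound}, $|\xi|^2\le C(1+|x|^2)(1+\cL(x,\xi))$. Together with (A3) this gives $\frac d{dt}|\ph|^2\le C(1+\cL(\ph,\xi))(1+|\ph|^2)$. So on a level set of $I$, the paths $\ph$ are uniformly bounded and the corresponding $\xi$ are bounded in $L^2$. By Lemma \ref{Gamma}, any sequence in the level set has a subsequence with $\xi_k\rightharpoonup\xi$ and $\ph_k\to\Gamma(\xi)$. By \eqref{dual}, the limit lies in the same level set.

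\subsection{The upper bound}

Let $F$ be closed, and suppose that $-\theta_n\log\PP(X\in F)\to R<\infty$ along a subsequence. We must find $\ph\in F$ with $I(\ph)\le R$.

\textbf{Step 1}: We localize near one path. By Lemma \ref{entropy}(b), Lemma \ref{energy} applies under $\PP(\cdot\,|X\in F)$. Since $\Gamma$ maps closed balls to compact sets, the conditional laws of $X$ converge along a subsequence. Choose $\ph\in F$ in the support of the limit. Each ball around $\ph$ has conditional probability bounded away from zero for large $n$. Hence, for some $r_n\to0$,
\[
\limsup_n\big(-\theta_n\log\PP(\|X-\ph\|_\infty\le r_n)\big)\le R .
\]
Let $\Q_n=\PP(\cdot\,|\,\|X-\ph\|_\infty\le r_n)$. By Lemma \ref{entropy}(b), \eqref{ctrl} holds with
\begin{equation}\label{cost}
\limsup_n\frac12\E\int(|u|^2+|v|^2)\le R .
\end{equation}

By \eqref{fasten} if $b<\infty$, and by (H6) if $b=\infty$, the sequence $\E\int|\xi^n|^2$ is bounded. By Lemma \ref{energy}, $\Gamma(\xi^n)\to\ph$ in probability. On each closed ball of $L^2$ with its weak topology, $\Gamma$ is a homeomorphism onto a compact set. Therefore $\ph=\Gamma(\xi)$ for some $\xi\in L^2$, and $\int\la p,\xi^n\ra\to\int\la p,\xi\ra$ in probability, and hence in mean, for every continuous $p$.

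\textbf{Step 2}: Fix such a $p$. Maximizing over $u$ gives $\la p,\xi^n\ra-\frac12|u|^2\le\Phi_{X,p}(Y)+C|a_n-a|$. In view of \eqref{dual} and \eqref{cost}, it remains to prove that, along a subsequence,
\begin{equation}\label{goal}
\limsup_n\E\int\big(\Phi_{X,p}(Y)-\tfrac12|v|^2\big)\le\int\cH(\ph,p).
\end{equation}
For $b=\infty$ this is immediate from \eqref{ham}.

For $b<\infty$, the sequence $Y$ follows $\ph$. Take $w^n$ from Lemma \ref{transfer}. Let $\bar Y$ be the fast path driven by $\widetilde W^2$, restarted at $0$ on each block, with input $\ph^n$ and forcing
\[
\sqrt b\Lambda(\ph^n)w^n=\sqrt bB_2(\ph^n,\bar Y)\bar v,\qquad\bar v:=\Sigma^+(\ph^n,\bar Y)w^n .
\]
Lemmas \ref{stab} and \ref{transfer} give $\E\int|Y-\bar Y|\to0$ and $\E\int|\bar v|^2\le\E\int|v|^2+o(1)$. Consequently
\begin{align*}
\E\int\big(\Phi_{X,p}(Y)-\tfrac12|v|^2\big)&\le\E\int\big(\Phi_{\ph^n,p^n}(\bar Y)-\tfrac12|\bar v|^2\big)+o(1)\\
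&\le\int\cH_{S_n}(\ph^n,0,p^n)+o(1).
\end{align*}
The last step is Lemma \ref{cell}, applied on each block in fast time. Now \eqref{riemann} gives \eqref{goal}.

\subsection{The lower bound}

Fix $\ph=\Gamma(\xi)$ with $I:=I(\ph)<\infty$. By Lemma \ref{entropy}(c), it suffices to find, along a subsequence of any given subsequence, controls $(u,v)\in\mathcal A$ such that under their Girsanov measures
\begin{equation}\label{low}
\|X-\ph\|_\infty\to0\ \text{in probability},\qquad\limsup_n\frac12\E\int(|u|^2+|v|^2)\le I .
\end{equation}
Enlarge $\mathcal F_0$ by a sequence $\zeta=(\zeta_j)$ of independent uniform variables on $[0,1]$, independent of everything else.

\textbf{Step 1}: We first solve the control problem with the slow variable frozen. A \emph{strategy} at level $n$ is a triple $(\hat u,\hat v,\hat Y)$ of the following kind.
\begin{itemize}
\item If $b<\infty$, then $(\hat u,\hat v)\in\mathcal A$ depends, on block $j$, only on $\zeta_j$ and the increments of $W$ in that block. The process $\hat Y$ is the fast path with input $\ph^n$ and forcing $\sqrt bB_2(\ph^n,\hat Y)\hat v$, restarted at $0$ on each block.
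\item If $b=\infty$, then $\hat v=0$. On block $j$ the pair $(\hat u,\hat Y)$ is constant in time, and is a function of $\zeta_j$ with finitely many values in $U_1\times V_2$.
\end{itemize}
The drift and the cost of a strategy are
\[
\hat\xi=f(\ph^n,\hat Y)+\sqrt aB_1(\ph^n,\hat Y)\hat u,\qquad\hat c=\frac12\E\int(|\hat u|^2+|\hat v|^2).
\]
By \eqref{fasten} or (H6), $\E\int|\hat\xi|^2\le C(1+\hat c)$. We claim that there are strategies with
\begin{equation}\label{strat}
\limsup_n\hat c_n\le I,\qquad\int\la q,\hat\xi^n\ra\to\int\la q,\xi\ra\ \text{ in probability for all }q\in L^2 .
\end{equation}

Let $(q_i)$ be a sequence of continuous functions dense in $L^2$, and fix $k$. Let $\mathcal C_n\subset\R^{k+1}$ consist of the points $\big((\E\int\la q_i,\hat\xi\ra)_{i\le k},c\big)$ with $c\ge\hat c$, as the strategy varies. This set is convex, because $\zeta_j$ can be used to choose at random between two strategies on block $j$. We show that its distance from $\big((\int\la q_i,\xi\ra)_{i\le k},I\big)$ tends to zero.

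Suppose that the distance exceeds $d>0$ along a subsequence. Separation gives unit vectors $(l_1,\dots,l_k,\mu)$, depending on $n$ and with $\mu\ge0$, such that every strategy satisfies
\[
\sum_il_i\E\int\la q_i,\hat\xi\ra-\mu\hat c\le\sum_il_i\int\la q_i,\xi\ra-\mu I-d .
\]
Put $\tau=d/(2I+2)$ and $\pi_n=(\mu+\tau)^{-1}\sum_il_iq_i$. Since $\hat c\ge0$, we obtain
\begin{equation}\label{sep}
\E\int\la\pi_n,\hat\xi\ra-\hat c\le\int\la\pi_n,\xi\ra-I-\frac d{2(1+\tau)} .
\end{equation}
Along a further subsequence, $\pi_n$ converges uniformly to a continuous $p$.

We now choose a strategy. If $b<\infty$, use on each block a control $\hat v$ that is $1/n$-optimal for $\cH_{S_n}(\ph^n,0,p^n)$ in Lemma \ref{cell}. If $b=\infty$, use on each block a point $\hat Y\in V_2$ that maximizes $\Phi_{\ph^n,p^n}$ within $1/n$. In both cases take $\hat u=\sqrt aB_1(\ph^n,\hat Y)^*p^n$. The costs are bounded, and by \eqref{riemann} or the continuity of $\cH$,
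\[
\E\int\la p^n,\hat\xi\ra-\hat c=\E\int\big(\Phi_{\ph^n,p^n}(\hat Y)-\tfrac12|\hat v|^2\big)\to\int\cH(\ph,p).
\]
So \eqref{sep} yields $I<\int(\la p,\xi\ra-\cH(\ph,p))$, which contradicts \eqref{dual}.

A diagonal argument in $k$ now gives strategies with $\limsup\hat c_n\le I$ and $\E\int\la q_i,\hat\xi^n\ra\to\int\la q_i,\xi\ra$ for all $i$. The blocks are independent, so the variance of $\int\la q_i,\hat\xi^n\ra$ is at most $TJ_n^{-1}\|q_i\|_\infty^2\E\int|\hat\xi^n|^2\to0$. This proves \eqref{strat}.

\textbf{Step 2}: We implement the strategies in the true system.

\emph{The case $b<\infty$.} Apply Lemma \ref{transfer} to $(\hat Y,\hat v)$, in the filtration generated by $(\zeta,W)$, to obtain $w$. In the same filtration choose bounded simple predictable $u$ with $\E\int|u-\hat u|^2\to0$. All these processes are functionals of $(\zeta,W)$. Define $\widetilde W$ by
\[
\widetilde W_t=W_t-\theta^{-1/2}\int_0^t\Big(u_s(\zeta,\widetilde W),\ \Sigma^+(X_s,Y_s)w_s(\zeta,\widetilde W)\Big)ds .
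\]
Since $u$ and $w$ are simple and predictable, this is an explicit recursion over finitely many intervals. The integrand is bounded. Under its Girsanov measure $\Q_n$, the pair $(\zeta,\widetilde W)$ has the original law of $(\zeta,W)$. From now on, $u$, $w$ and the strategy are evaluated at $(\zeta,\widetilde W)$. Then \eqref{ctrl} holds with $v=\Sigma^+(X,Y)w$, and the forcing of $Y$ is $\sqrt{b_n}\Lambda(X)w$.

Let $\bar Y$ be the fast path driven by $\widetilde W^2$, started at $y_0$ and never restarted, with input $\ph$ and forcing $\sqrt{b_n}\Lambda(\ph)w$. Lemmas \ref{stab} and \ref{transfer}(a) give $\E\int|\bar Y-\hat Y|\to0$.

\emph{The case $b=\infty$.} Fix the strategy of some level $m$ from Step 1, and use the bounded controls
\[
u=\hat u,\qquad v=-b_n^{-1/4}\frac h{1+|h|},\qquad\text{where }h=B_2(X,Y)^*(Y-\hat Y).
\]
Estimate \eqref{Xen}, without $|Y|^2$, gives $\sup_t\E|X_t|^2+\E\int\|X\|_{V_1}^{\alpha_1}\le C_m$. Apply It\^o's formula to $\delta|Y-\hat Y|^2$ successively on the $J_m$ blocks. By \eqref{diss},
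\[
\E\int\Big(\|Y\|_{V_2}^{\alpha_2}+b_n^{1/4}\frac{|h|^2}{1+|h|}\Big)\le C_m .
\]
Thus the laws of $(X,Y,\hat Y)$ under $\Q_n\otimes dt/T$ are tight, and every limit is carried by $\{(x,y,\hat y):B_2(x,y)^*(y-\hat y)=0\}$. By (H6), this set is $\{y=\hat y\}$. Hence $Y-\hat Y\to0$ in measure. This remains true if $m=m_n\to\infty$ slowly enough. We make such a choice, and put $\bar Y=Y$ and $w=0$.

In both cases, set $\bar\xi=f(\ph,\bar Y)+\sqrt{a_n}B_1(\ph,\bar Y)u$ and $\bar\ph=\Gamma(\bar\xi)$. By (A5), together with \eqref{fasten} or (H6), $\E\int|\bar\xi|^2$ is bounded and $\E\int|\bar\xi-\hat\xi|\to0$. Here the difference of the two $B_1$ factors is bounded and tends to zero in measure, so it tends to zero in $L^2$. By \eqref{strat} and Lemma \ref{Gamma}, $\|\bar\ph-\ph\|_\infty\to0$ in probability.

\textbf{Step 3}: We prove \eqref{low}. Put $Z=X-\bar\ph$ and $z=Y-\bar Y$. By (A2), (A5), (H2) and the Lipschitz continuity of $\Lambda$,
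\begin{align*}
d|Z|^2&\le\big[C(1+\rho(X)+\eta(\bar\ph)+|u|^2)|Z|^2+|z|^2+|\bar\ph-\ph|^2+C\eps(1+|X|^2)\big]dt+dM,\\
\delta\,d|z|^2&\le\big[-\tfrac\kappa2|z|^2+C(1+|w|^2)(|Z|^2+|\bar\ph-\ph|^2)\big]dt+dM .
\end{align*}
The second inequality is trivial if $b=\infty$. Apply Lemma \ref{gron} with
\begin{gather*}
G=|Z|^2+4\kappa^{-1}\delta|z|^2,\qquad dD=|z|^2dt,\qquad k=C(1+\rho(X)+\eta(\bar\ph)+|u|^2+|w|^2),\\
dN=C\big[(1+|w|^2)|\bar\ph-\ph|^2+\eps(1+|X|^2)\big]dt .
\end{gather*}
By Lemmas \ref{energy} and \ref{Gamma}, $\int k$ is tight and $N_T\to0$ in probability. Hence $\|X-\ph\|_\infty+\int|z|^2\to0$ in probability.

If $b<\infty$, it follows that $Y-\hat Y\to0$ in measure, so Lemma \ref{transfer}(b) gives $\E\int|v|^2\le\E\int|\hat v|^2+o(1)$. If $b=\infty$, then $|v|\le b_n^{-1/4}\to0$. In either case \eqref{strat} gives the cost bound in \eqref{low}. Theorem \ref{main} is proved.\hfill$\Box$

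\subsection{Proof of Theorem \ref{counter}}\label{sectioncounter}

The fast noise in our example vanishes at an equilibrium, and the fast variable receives tiny pushes at very sparse times. The cost of a later excursion depends on how recent the last push was.

Let $s_k=(k+2)!$, let $\sigma(z)=|z|\wedge1$, and let $h(r)$ be the distance from $r$ to the complement of $\bigcup_{k\ge1}(e^{-s_k},e^{1-s_k})$. Take $x_0=0$, $y_0=(1,1)$ and
\begin{gather*}
A_1=0,\qquad f(x,y)=\sigma(y_2),\qquad B_1=\sigma_0,\\
A_2(y)=(-y_1,\,-20y_2+h(y_1)),\qquad B_2(y)=(0,\sigma(y_2))^\top,
\end{gather*}
where $\sigma_0>0$ satisfies $\gamma/(80000\sigma_0^2)\ge210$. Since $h$ and $\sigma$ are $1$-Lipschitz, the left side of (H2) is at most $-|y-y'|^2$. The other conditions of Hypotheses \ref{hs} and \ref{hf} are clear, with $V_i=H_i$ and $\alpha_i=2$.

We have $Y_t=(e^{-t/\delta},Z_{t/\delta})$, where, for a Brownian motion $\beta$,
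\[
dZ_s=(-20Z_s+h(e^{-s}))ds+\sigma(Z_s)d\beta_s,\qquad Z_0=1 .
\]
Write $\sigma(Z)=\varrho Z$ with $|\varrho|\le1$. Variation of constants shows that $Z>0$, so that $\varrho=1\wedge Z^{-1}$. It also gives
\begin{equation}\label{seed}
Z_{s_k}\ge ce^{-s_k}\exp\Big(-\sup_{s_k-1\le s\le s_k}\Big|\int_s^{s_k}\varrho\,d\beta\Big|\Big).
\end{equation}
Moreover, $X_2-X_1$ is the sum of $N_\delta=\int_1^2\sigma(Z_{t/\delta})dt$ and an independent centred Gaussian variable of variance $\sigma_0^2\eps$.

\textbf{Step 1}: Let $\delta=(s_ks_{k+1})^{-1/2}$. It\^o's formula gives
\[
\tfrac d{ds}\E Z_s^{20}\le-210\,\E Z_s^{20}+20h(e^{-s})\E Z_s^{19}.
\]
Thus $\E Z_s^{20}$ is bounded, and it is at most $Ce^{-210(s-s_k)}$ on $[s_k,s_{k+1}-1]$. For large $k$ this interval contains $[1/\delta,2/\delta]$, and $\delta s_k\to0$. By Markov's inequality, $\limsup_k\delta\log\PP(N_\delta>1/200)\le-210$. The Gaussian term obeys the same bound, by the choice of $\sigma_0$. Hence
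\begin{equation}\label{bad}
\liminf_{\delta\downarrow0}\delta\log\PP(X_2-X_1>1/100)\le-210 .
\end{equation}

\textbf{Step 2}: Let $\delta=1/s_k$. Let $\Q$ give $\beta$ the drift $80$ on $[s_k,s_k']$, where $s_k'=21s_k/20$, and let $\tilde\beta$ be the resulting $\Q$-Brownian motion. The cost is $\frac12\cdot80^2s_k/20=160s_k$. Let $\ell_k$ be the time that $Z$ spends above $1$ during this interval. It\^o's formula gives
\[
\log Z_{s_k'}-\log Z_{s_k}\ge\Big(80-20-\frac12\Big)\frac{s_k}{20}-80\ell_k+\int_{s_k}^{s_k'}\varrho\,d\tilde\beta .
\]
Since $\sigma$ and $h$ are bounded, $\E^\Q Z_{s_k'}\le C$. Together with \eqref{seed}, this shows that the left side is at most $s_k+o(s_k)$ in $\Q$-probability. The stochastic integral is $o(s_k)$. Hence $N_\delta\ge\ell_k/s_k\ge1.975/80-o(1)$, and so $\Q(N_\delta\ge1/50)\to1$. By Lemma \ref{entropy}(c) and the symmetry of the Gaussian term,
\begin{equation}\label{good}
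\limsup_{\delta\downarrow0}\delta\log\PP(X_2-X_1\ge1/50)\ge-160 .
\end{equation}

The closed set $F=\{\ph_2-\ph_1\ge1/50\}$ is contained in the open set $O=\{\ph_2-\ph_1>1/100\}$. An LDP, together with \eqref{bad} and \eqref{good}, would give $210\le\inf_OI\le\inf_FI\le160$, which is absurd.\hfill$\Box$

\section{Application to examples}

Let $\mathcal O$ be a bounded interval, $V_2=H_0^1(\mathcal O)$ and $H_2=U_2=L^2(\mathcal O)$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$.

\begin{example}[Nonlinear models with a fast Allen--Cahn component]
Conditions (A1)--(A4) are verified in \cite[Section 5]{HLY} for the porous medium, Cahn--Hilliard, 2D liquid crystal and tamed 3D Navier--Stokes operators. Take any of these as $A_1$, let $f$ and $B_1$ satisfy (A5), and set
\[
A_2(x,y)=\Delta y+c_1y-c_2y^3+g(x,y),\qquad c_1,c_2\ge0 .
\]
Suppose that $g:H_1\times H_2\to H_2$ and $B_2$ are Lipschitz, and that their Lipschitz constants in $y$ satisfy $2(\lambda_1-c_1-L_g)>L_{B_2}^2$. Then Hypothesis \ref{hf} and (H5) hold for each of the following noises.
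\begin{enumerate}
\item[(i)] $B_2=B_2(x)$, of any rank. Take $\Sigma=\mathrm{Id}$.
\item[(ii)] $B_2(x,y)e_k=q_k\sigma_k(x,y)e_k$, where $(e_k)$ is an orthonormal basis, $\sum q_k^2<\infty$, and the $\sigma_k$ are uniformly Lipschitz with values in a fixed compact subset of $(0,\infty)$. Take $\Lambda=\mathrm{diag}(q_k)$. Any number of the $q_k$ may vanish.
\item[(iii)] $B_2(x,y)v=(-\Delta)^{-1}[\sigma(y(\cdot))v]$, where $\sigma$ is Lipschitz with values in a compact subset of $(0,\infty)$. Here $\Sigma$ is multiplication by $\sigma(y(\cdot))$. The map $B_2$ is Lipschitz because the Green function is bounded.
\end{enumerate}
For all these systems, Theorem \ref{main} gives the LDP with speed $1/\eps$ in Regimes 1 and 2, and with speed $1/\delta$ in Regime 3. The range of $B_2$ is dense in (iii), and in (ii) when no $q_k$ vanishes. In those cases the LDP with speed $1/\eps$ also holds in Regime 3, provided $f$ is bounded in $y$ as in (H6).
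\end{example}

\begin{example}[An explicit rate function]\label{exlin}
Let $A_2(x,y)=\Delta y+Dx$ and $f(x,y)=Fy$, with $D$ and $F$ bounded and linear. Let $B_2$ be constant and $B_1=B_1(x)$. Then $\int_0^S\Phi_{x,p}(Y^{x,y}_s)ds$ is Gaussian. Its mean and variance give, for $b<\infty$,
\[
\cH(x,p)=\la p,F(-\Delta)^{-1}Dx\ra+\frac a2|B_1(x)^*p|^2+\frac b2|B_2^*(-\Delta)^{-1}F^*p|^2 .
\]
Thus $X$ has the large deviations of the averaged equation driven by the additional noise $\sqrt\delta F(-\Delta)^{-1}B_2dW^2$. A quadratic action of this type is stated in \cite{WRD} for $(a,b)=(0,1)$, under a further hypothesis on the covariance of the fluctuations. In general our rate function is not quadratic: if $a=0$ and $f$ is bounded, then $\cL(x,\xi)=\infty$ whenever $|\xi|>\sup|f|$.
\end{example}

\section{Appendix}

Let $b<\infty$. The solution of \eqref{frozen} is a measurable functional of $W^2$. Let $v\in\mathcal A$ be $U_2$-valued on $[0,S]$. By Girsanov's theorem and pathwise uniqueness, evaluating this functional at $W^2+\sqrt b\int_0^\cdot v_sds$ gives the unique solution $Y^v$ of
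\[
dY=[A_2(x,Y)+\sqrt bB_2(x,Y)v]ds+B_2(x,Y)dW^2,\qquad Y_0=y .
\]

\begin{lemma}\label{cell}
For $S\ge1$, on any stochastic basis,
\begin{equation}\label{cellf}
\cH_S(x,y,p)=\sup_{v\in\mathcal A}\frac1S\E\int_0^S\big(\Phi_{x,p}(Y^v_s)-\tfrac12|v_s|^2\big)ds,
\end{equation}
and controls adapted to $W^2$ suffice. Put $r=(1+|x|+|y|)|p|$. Then $|\cH_S|\le C(r+r^2)$, and every control within $1$ of the supremum satisfies $\E\int_0^S|v_s|^2ds\le C(1+r^2)S$.
\end{lemma}

\begin{proof}
Put $m^2=S^{-1}\E\int_0^S|v_s|^2ds$. By \eqref{fasten} with $\delta=1$ and $T=S$,
\begin{equation}\label{phib}
\Big(\frac1S\E\int_0^S\Phi_{x,p}(Y_s^v)^2ds\Big)^{1/2}\le Cr(1+m)+Cr^2 .
\end{equation}
Given \eqref{cellf}, this implies both bounds. For $b=0$, \eqref{cellf} is trivial.

For $b>0$, put $F=b\int_0^S\Phi_{x,p}(Y_s^{x,y})ds$ and apply Lemma \ref{entropy}(a) to $F_k=(-k)\vee(F\wedge k)$, with $h=\sqrt bv$. By \eqref{phib}, the suprema for $F$ and for all the $F_k$ may be restricted to a common bounded range of $m$. On that range, \eqref{phib} and $|F-F_k|\le F^2/k$ show that the controlled expectations converge uniformly. Since $\E e^{F_k}\to\E e^F$, we obtain \eqref{cellf}.
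\end{proof}

\begin{lemma}\label{limit}
If $b<\infty$, the limit in \eqref{ham} exists and is independent of $y$. Moreover, $\cH_{S_n}(x_n,y,p_n)\to\cH(x,p)$ whenever $S_n\to\infty$ and $(x_n,p_n)\to(x,p)$. For every $b\in[0,\infty]$, $\cH$ is continuous and satisfies \eqref{Hbound}.
\end{lemma}

\begin{proof}
For $b=\infty$, use (A5) and (H6). Let $b<\infty$, and let $(S_n,x_n,y,p_n)$ and $(S_n',x_n',y',p_n')$ be two sequences as in the statement, with the same limit $(x,p)$. We show that
\[
\limsup_n\cH_{S_n}(x_n,y,p_n)\le\liminf_n\cH_{S_n'}(x_n',y',p_n').
\]
Passing to subsequences separately, we may assume that both sides are limits and that $S_n'/S_n\to\infty$.

Work on $[0,1]$ with scale $1/S_n'$. Cut $[0,1]$ into intervals of length $S_n/S_n'$ and one shorter remainder. Let $Y^n$ have input $x_n$ and be restarted at $y$ on each interval. On each full interval, drive it by a rescaled copy of a $1/n$-optimal control for $\cH_{S_n}(x_n,y,p_n)$. On the remainder use the zero control. Call the resulting control $v^n$. By Lemma \ref{cell}, $Y^n$ follows the constant path $x$, and
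\[
\E\int_0^1\big(\Phi_{x_n,p_n}(Y^n)-\tfrac12|v^n|^2\big)dt=\cH_{S_n}(x_n,y,p_n)+o(1).
\]
The remainder contributes $o(1)$, by \eqref{fasten} and the Cauchy--Schwarz inequality.

Take $w^n$ from Lemma \ref{transfer}. Let $\bar Y^n$ start at $y'$, without restarts, with input $x_n'$ and forcing $\sqrt b\Lambda(x_n')w^n$. It is controlled by $\bar v^n=\Sigma^+(x_n',\bar Y^n)w^n$. By \eqref{cellf} and Lemmas \ref{stab} and \ref{transfer},
\[
\cH_{S_n'}(x_n',y',p_n')\ge\E\int_0^1\big(\Phi_{x_n',p_n'}(\bar Y^n)-\tfrac12|\bar v^n|^2\big)dt\ge\cH_{S_n}(x_n,y,p_n)-o(1).
\]
This proves the convergence. Convergence along all such sequences implies that the limit is continuous. Finally, Lemma \ref{cell} with $y=0$ gives \eqref{Hbound}.
\end{proof}

\begin{lemma}\label{Gamma}
For $\xi\in L^2$, equation \eqref{skel} has a unique solution $\Gamma(\xi)$ in $C([0,T];H_1)\cap L^{\alpha_1}(0,T;V_1)$. The map $\Gamma$ is injective, and it maps bounded sets to bounded subsets of this space. If $\xi_k\rightharpoonup\xi$ in $L^2$, then $\|\Gamma(\xi_k)-\Gamma(\xi)\|_\infty\to0$.
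\end{lemma}

\begin{proof}
The bounds follow from (A3), and injectivity from $\xi=\dot\ph-A_1(\ph)$. Let $Z$ be the difference of two solutions whose data $\xi,\xi'$ lie in a ball of radius $R$. Then (A2) and Gronwall's lemma give
\begin{equation}\label{Zest}
\|Z\|_\infty^2\le C_R\sup_{t\le T}\Big|\int_0^t\la\xi_s-\xi_s',Z_s\ra ds\Big| .
\end{equation}
This proves uniqueness, and also $\|Z\|_\infty\le C_R\|\xi-\xi'\|_{L^2}$.

Under (A1)--(A4) and the compact embedding, a solution exists for every forcing in $L^{\alpha_1/(\alpha_1-1)}(0,T;V_1^*)$ \cite[Theorem 1.1]{Liu}. For $\xi\in L^2$, take bounded $\xi_k\to\xi$ in $L^2$. The solutions $\ph_k$ converge to some $\ph$, uniformly in $H_1$ and weakly in $L^{\alpha_1}(0,T;V_1)$. Along a subsequence, $A_1(\ph_k)$ converges weakly to some $\Xi$. Then $\dot\ph=\Xi+\xi$, and the energy identities give $\int\la A_1(\ph_k),\ph_k\ra\to\int\la\Xi,\ph\ra$.

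We identify $\Xi$ by Minty's argument. For $\psi\in L^\infty(0,T;V_1)$ and $0<\tau<1$, apply (A2) to $\ph_k$ and $\ph-\tau\psi$, and let $k\to\infty$. This gives
\[
\tau\int\la\Xi-A_1(\ph-\tau\psi),\psi\ra\le C_\psi\tau^2 .
\]
Divide by $\tau$ and let $\tau\to0$. By (A1) and (A4), $\Xi=A_1(\ph)$.

Finally, let $\xi_k\rightharpoonup\xi$ and $Z_k=\Gamma(\xi_k)-\Gamma(\xi)$. The sequence $Z_k$ is bounded in $L^\infty(0,T;H_1)\cap L^{\alpha_1}(0,T;V_1)$, and $\dot Z_k$ is bounded in $L^1(0,T;V_1^*)$. By the Aubin--Lions lemma \cite[Corollary 4]{Si}, $(Z_k)$ is precompact in $L^{\alpha_1}(0,T;H_1)$, and hence in $L^2$. The functions $t\mapsto\int_0^t\la\xi_k-\xi,Z_k\ra ds$ therefore tend to zero pointwise. They are equicontinuous, so the convergence is uniform, and \eqref{Zest} completes the proof.
\end{proof}

\end{document}
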